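\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{fullpage}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Release}{\textsc{Release}}

\title{MXS and EFL by Pareto Improvements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible goods cannot always be allocated proportionally or without envy. Ashuri and Gkatzelis proved that two relaxations of these requirements, MXS and EFL, can be met together whenever the valuations are monotone and restricted MMS-feasible. Feige later gave a shorter proof, based on the lone divider method.

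We give a simpler proof of the theorem of Ashuri and Gkatzelis. It rests on one fact: a partial EFX allocation that is not Pareto dominated by another partial EFX allocation is already MXS. To see this, we let one agent put her goods back and let the others swap with the pool. Either a Pareto improvement appears, or a greedy partition certifies her share. The argument is self-contained, and it needs neither a divider, nor matchings, nor the existence of EFX allocations for identical agents.
\end{abstract}

\section{Introduction}

An agent can judge a division of goods by measuring her bundle against a share that she is owed, or by measuring it against the bundles of the others. Proportionality and envy-freeness are the classical forms of these two tests. Two agents and a single indivisible good suffice to make both fail, so both have to be relaxed.

On the side of envy, \emph{envy-freeness up to any good} (EFX) \citep{CKMPSW19} lets an agent envy a bundle as long as she envies no proper subset of it. \emph{Envy-freeness up to one less-preferred good} (EFL) \citep{BBKN18} asks for less: each bundle of two or more goods should split into a single good and a remainder, neither of which she envies. On the side of shares, the \emph{minimum EFX share} (MXS) \citep{CGRSV23} of an agent is the least value that she can have in a complete allocation that is EFX from her own point of view.

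\citet{AG24} showed that MXS and EFL are compatible for all monotone restricted MMS-feasible valuations, a class that contains the additive, budget-additive and unit-demand ones. Their algorithm adds one bundle at a time and rebalances the partition. Proving that it terminates takes a dominance order on sets of envy chains and several interacting invariants.

The simplest proof that we know of is due to \citet{F25}; it also appears in \citep{AFMMR26}. It has three stages. The first shows that an agent can still divide the remaining goods into bundles worth her share after bundles worth less have been removed. This combines a lemma of \citet{AR25b} with the fact that MXS is at most the maximin share, which follows from the existence of EFX allocations for identical agents \citep{PR20}. The second stage, following \citet{AR25a}, is a lone divider procedure. It separates served from unserved agents, trims the divider's bundles for each of the two groups, and applies Hall's theorem to assign only bundles that no remaining agent wants. The third stage hands out the leftover goods.

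\paragraph{Our Results}
We prove the theorem of Ashuri and Gkatzelis for their whole class of valuations, with a different algorithm (Theorem~\ref{thm:main}). We keep the routine third stage above and replace the first two by a single lemma: \emph{if some agent is below her minimum EFX share in a partial EFX allocation, then another partial EFX allocation Pareto dominates it} (Lemma~\ref{lem:improve}). We have not found this statement in earlier work. Its proof consists of one swapping loop and one greedy partition. The new idea is to let the agent return her goods to the pool while she goes on judging every set against the bundle that she had.

Since no agent ever loses value, the algorithm can start from any partial EFX allocation. For additive valuations, this lets us also guarantee half of the optimal Nash welfare (Appendix~\ref{sec:implications}). We do not recover the full result of \citet{F25}, which allows all monotone valuations and gives a share at least as large as MXS. In fact, our lemma is false for general monotone valuations (Appendix~\ref{sec:valuations}).

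\subsection*{Other Related Work}

Partial EFX allocations were introduced by \citet{CGH19}. The swap that we use, which gives a minimal envied set to an agent who envies it, is due to \citet{CKMS21}. Applying restricted MMS-feasibility to two partitions after deleting their common bundles is an idea of \citet{AG24}. Our Lemma~\ref{lem:certificate} is a variant of the last lemma in their Section~6, and we prove it from scratch. The completion step (Lemma~\ref{lem:complete}) is stated and proved by \citet{F25}, and builds on the envy cycle elimination of \citet{LMMS04}; we include its proof too.

For additive valuations, the lone divider approach has been taken further. \citet{AFMMR26} combine EFL with epistemic EFX, and \citet{AAM26} compute MXS+EFL allocations, with an additional AnyPrice share guarantee, in pseudo-polynomial time.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the set of agents and $M$ a finite set of goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$. A \emph{bundle} is a possibly empty subset of $M$. A \emph{partial allocation} is a tuple $\X=(X_1,\dots,X_n)$ of pairwise disjoint bundles, where $X_i$ belongs to agent $i$. It is \emph{complete} if its bundles partition $M$. We say that $\Y$ \emph{Pareto dominates} $\X$ if $v_i(Y_i)\ge v_i(X_i)$ for all $i$, with at least one strict inequality.

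\paragraph{Valuations.}
All valuations are \emph{monotone}: $v_i(S)\le v_i(T)$ whenever $S\subseteq T$.

\begin{definition}[\citep{AG24}]\label{def:rmf}
A valuation $v$ is \emph{restricted MMS-feasible} if
\[
\min_{\ell} v(Z_\ell)\le\max_{\ell} v(Y_\ell)
\]
whenever $k\ge 1$ and $(Y_1,\dots,Y_k)$ and $(Z_1,\dots,Z_k)$ are partitions of the same subset of $M$.
\end{definition}

\paragraph{Envy, EFX, and EFL.}
Let $\X$ be any tuple of $n$ bundles, \emph{not necessarily disjoint}. Agent $i$ \emph{envies} a set $S$ in $\X$ if $v_i(S)>v_i(X_i)$. The tuple is \emph{EFX} if no agent envies a proper subset of any $X_j$. By monotonicity, this agrees with the usual definition, which removes one good. The tuple is \emph{EFL} if, for every agent $i$ and every $X_j$ with $|X_j|\ge2$, there is a good $g\in X_j$ such that $i$ envies neither $X_j\setminus\{g\}$ nor $\{g\}$. Both are proper subsets of $X_j$, so EFX implies EFL.

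\paragraph{MXS.}
A bundle $S$ is \emph{MXS-feasible} for agent $i$ if there is a partition $(Z_1,\dots,Z_n)$ of $M$ such that
\[
v_i(Z_j\setminus\{g\})\le v_i(Z_i)\quad\text{for all } j\ne i \text{ and } g\in Z_j,
\qquad\text{and}\qquad v_i(Z_i)\le v_i(S).
\]
Any bundle that $i$ values at least as much as $S$ is then MXS-feasible too. A partial allocation $\X$ is \emph{MXS} if each $X_i$ is MXS-feasible for $i$.

\section{An Algorithm for MXS+EFL Allocations}

\begin{theorem}\label{thm:main}
For monotone restricted MMS-feasible valuations, there is a complete allocation that is both MXS and EFL, and the algorithm below finds one in finitely many steps.
\end{theorem}

The algorithm has two phases.

\medskip\noindent
\textbf{Phase 1:} Start from any partial EFX allocation $\X$, such as $(\emptyset,\dots,\emptyset)$. As long as there is an agent $i$ for whom $\Release(\X,i)$ does not fail, replace $\X$ by its output.

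\medskip\noindent
\textbf{Phase 2:} Hand out the remaining goods, as described in Section~\ref{sec:phase2}.

\medskip
The procedure $\Release$ works on a copy $\Y$ of $\X$. Its \emph{pool}
\[
P=M\setminus\bigcup_{j\ne i}Y_j
\]
is recomputed whenever $\Y$ changes. The pool initially contains $X_i$, so the other agents may take goods of agent $i$. The entry $Y_i=X_i$ serves only to determine which sets $i$ envies.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\NoCaptionOfAlgo
\KwIn{a partial EFX allocation $\X$ and an agent $i$}
$\Y\gets\X$\;
\While{some agent envies $P$ in $\Y$}{
  Let $S$ be inclusion-minimal among the subsets of $P$ that some agent envies in $\Y$\;
  \lIf{$i$ envies $S$}{$Y_i\gets S$ and \Return $\Y$}
  \lElse{$Y_j\gets S$ for one agent $j$ who envies $S$}
}
\Return \textsc{fail}\;
\caption{\Release}
\end{algorithm}
\medskip

The theorem follows from two lemmas, which we prove in Sections~\ref{sec:phase1} and~\ref{sec:phase2}.

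\begin{lemma}\label{lem:improve}
Let $\X$ be a partial EFX allocation and let $v_i$ be restricted MMS-feasible. Then either $\Release(\X,i)$ returns a partial EFX allocation that Pareto dominates $\X$, or it fails and $X_i$ is MXS-feasible for $i$.
\end{lemma}

\begin{lemma}\label{lem:complete}
Phase 2 turns any partial EFL allocation into a complete EFL allocation, without lowering any agent's value.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:improve}, each replacement in Phase 1 is a Pareto improvement that preserves EFX. There are finitely many partial allocations, so the phase ends. At that point $\Release$ fails for every agent, so $\X$ is MXS. It is also EFX, and hence EFL. By Lemma~\ref{lem:complete}, Phase 2 makes it complete and preserves both EFL and MXS.
\end{proof}

\section{Analysis of Phase 1}\label{sec:phase1}

Fix a partial EFX allocation $\X$ and an agent $i$, and let $t=v_i(X_i)$. Lemma~\ref{lem:improve} is the combination of the next two lemmas.

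\begin{lemma}\label{lem:release}
$\Release(\X,i)$ terminates. If it does not fail, it returns a partial EFX allocation that Pareto dominates $\X$. If it fails, there is a partition $(Y_1,\dots,Y_n)$ of $M$ such that
\begin{equation}\label{eq:old}
Y_j=X_j\quad\text{whenever}\quad v_i(Y_j)>t.
\end{equation}
\end{lemma}

\begin{proof}
Each iteration raises one agent's value and leaves the others unchanged, so the loop ends. Raising a value creates no new envy toward any set, and nobody envies a proper subset of $S$, so $\Y$ remains EFX. Since $S\subseteq P$, the bundles $Y_j$ with $j\ne i$ remain pairwise disjoint. If $i$ receives $S$, then all $n$ bundles are disjoint, and $\Y$ is a partial EFX allocation that Pareto dominates $\X$.

If the procedure fails, then $Y_i=X_i$ throughout, and $i$ envies neither any set that was handed out nor the final pool $P$. All these sets are therefore worth at most $t$ to her. Replacing $Y_i$ by $P$ gives the required partition.
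\end{proof}

\begin{lemma}\label{lem:certificate}
If $v_i$ is restricted MMS-feasible and some partition $(Y_1,\dots,Y_n)$ of $M$ satisfies \eqref{eq:old}, then $X_i$ is MXS-feasible for $i$.
\end{lemma}

\begin{proof}
Let $H=\{j: v_i(Y_j)>t\}$. Since $v_i(X_i)=t$, condition \eqref{eq:old} gives $i\notin H$. We build a partition $\Z$ of $M$ greedily. Put $Z_j=Y_j=X_j$ for $j\in H$, and let $R$ consist of the goods that lie neither in these bundles nor in $X_i$. For each $j\notin H\cup\{i\}$ in turn, remove a bundle $Z_j$ from $R$ as follows:
\begin{itemize}
\item if $v_i(R)>t$, let $Z_j$ be an inclusion-minimal subset of $R$ with $v_i(Z_j)>t$;
\item otherwise, let $Z_j$ be all of $R$.
\end{itemize}
Finally, put $Z_i=X_i\cup R$.

For $j\ne i$, every proper subset of $Z_j$ is worth at most $t$ to agent $i$. For $j\in H$ this holds because $\X$ is EFX, and for the other $j$ it holds by construction. Since $v_i(Z_i)\ge t$, it only remains to show that $v_i(Z_i)\le t$.

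The families $(Y_j)_{j\notin H}$ and $(Z_j)_{j\notin H}$ partition the same set into the same number of bundles. By Definition~\ref{def:rmf}, some $\ell\notin H$ satisfies
\[
v_i(Z_\ell)\le\max_{j\notin H}v_i(Y_j)\le t.
\]
If $\ell=i$, we are done. Otherwise $Z_\ell$ was chosen by the second rule, which emptied $R$. Then $Z_i=X_i$, and again $v_i(Z_i)\le t$.
\end{proof}

\section{Analysis of Phase 2}\label{sec:phase2}

While some good $g$ is unallocated, Phase 2 performs the first of the following steps that applies.
\begin{enumerate}
\item If some agent envies $\{g\}$, she gives up her bundle and takes $\{g\}$.
\item If some bundle $X_j$ is envied by nobody, add $g$ to it.
\item Otherwise every bundle is envied, so there is a cycle of agents in which each envies the bundle of the next. Give each of them that bundle.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
No step lowers an agent's value, so the EFL condition needs checking only for newly formed bundles. Step 1 forms a singleton. Step 2 forms $X_j\cup\{g\}$, where nobody envies $X_j$ or $\{g\}$. Step 3 forms no new bundle. Thus EFL is preserved.

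Steps 1 and 3 raise $\sum_j v_j(X_j)$. Step 2 does not lower this sum, and it raises the number of allocated goods. Hence no partial allocation is visited twice, and the phase ends with all goods allocated.
\end{proof}

\appendix

\section{Implications of the Proof}\label{sec:implications}

The proof of Theorem~\ref{thm:main} does not depend on either appendix. Here we record what is gained from the freedom to choose the starting allocation. The \emph{Nash welfare} of an allocation is the geometric mean of the agents' values.

\begin{corollary}
Let the valuations be monotone and restricted MMS-feasible. For every partial EFX allocation, there is a complete MXS+EFL allocation in which no agent is worse off. If the valuations are also subadditive and $v_i(\emptyset)=0$ for all $i$, then some complete MXS+EFL allocation has at least half of the maximum Nash welfare.
\end{corollary}

\begin{proof}
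For the first claim, start Phase 1 from the given allocation. For the second, \citet[Theorem~1.1]{BS24} show that monotone subadditive valuations with $v_i(\emptyset)=0$ admit a partial EFX allocation with at least half of the maximum Nash welfare; the additive case is due to \citet{CGH19}. Apply the first claim to that allocation.
\end{proof}

\section{An Observation on the Class of Valuations}\label{sec:valuations}

We used restricted MMS-feasibility only once, at the end of the proof of Lemma~\ref{lem:certificate}. It cannot be dropped from Lemma~\ref{lem:improve}.

\begin{observation}
For some monotone valuations, there is a partial EFX allocation that is not MXS and is not Pareto dominated by any partial EFX allocation.
\end{observation}

\begin{proof}
Take three agents and seven goods $a,b,c,d,e,f,g$, and write sets as words. Define three monotone valuations:
\begin{itemize}
\item $v_1(S)=0$ if $S$ is contained in one of $b$, $eg$, $fg$, $cdf$; $v_1(a)=v_1(ef)=1$; and $v_1(S)=2$ otherwise.
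\item $v_2(S)=1$ if $S\supseteq ab$, and $v_2(S)=0$ otherwise.
\item $v_3(S)=2$ if $S\supseteq eg$; $v_3(S)=1$ for all other $S\supseteq cd$; and $v_3(S)=0$ otherwise.
\end{itemize}
The partial allocation $\X=(ef,ab,cd)$ gives everyone value $1$. It is EFX because no single good is worth more than $1$ to anyone.

Consider a Pareto improvement of $\X$. Agent 2 keeps $ab$ and has value $1$. Agent 3 cannot hold $eg$, since this would leave agent 1 with a subset of $cdf$. So agent 3 keeps $cd$ and has value $1$. The agent who gains must be agent 1, and she must receive $efg$. But then agent 3 envies its proper subset $eg$, so the improvement is not EFX.

Now suppose that a partition $\Z$ shows that $X_1$ is MXS-feasible for agent 1. Then she values every proper subset of every $Z_j$ at most $v_1(Z_1)\le1$. The only pairs that she values at most $1$ lie inside $efg$ or $cdf$, so any bundle of $\Z$ with three or more goods is one of these two triples. Both contain $f$, and there are seven goods, so $\Z$ consists of one such triple and two pairs. Hence $\{a\}$ is a proper subset of a bundle, which forces $v_1(Z_1)=1$. Thus $Z_1$ is $a$ or $ef$. This is impossible, because no bundle is a singleton and $f$ lies in the triple.
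\end{proof}

\end{document}
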